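\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nt}[thm]{Notations}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rev}[thm]{Review}
\newtheorem*{remark}{Remark}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\on}{\ \mathrm{on}\ }
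\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{Coker}
\def\sn{\smallskip\noindent}

\title{Optimal generators for the higher $K$-theory\\ of perfect modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any commutative noetherian ring and any $p\geq 3$, we prove that the
Grothendieck group of perfect modules of grade $p$ is generated by cyclic
modules defined by $p+2$ equations. In general $p+1$ equations do not suffice.
The result holds with a fixed support, and it extends to $K_n$, after adjoining
$n$ nodes to the ring, with the optimal number $p+n+2$. This gives generators for
the higher $K$-groups of Mochizuki's Koszul cubes. We also determine the subgroup
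obtained from $p+1$ equations and, rationally over Cohen-Macaulay local rings,
the subgroup obtained from $p$ equations.
\end{abstract}

\section*{Introduction}

The {\bf generator conjecture} predicts that over a regular local ring, $p$
equations are enough to describe the classes of codimension $p$. To state it,
let $A$ be a commutative noetherian ring. We write $\cM_A^p$ for the category of
finitely generated $A$-modules supported in codimension at least $p$, and
$\cM_A^p(p)$ for the full subcategory of those of projective dimension at most
$p$. The non-zero objects of $\cM_A^p(p)$ are the perfect modules of grade $p$
(see \ref{lem:union}). For regular $A$ the two categories have the same
$K$-theory.

\begin{con}[\bf Generator conjecture]\label{con:gen}
If $A$ is a regular local ring, then the classes $[A/(f_1,\ldots,f_p)]$ attached
to regular sequences generate $K_0(\cM_A^p)$.
\end{con}

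\begin{remark}
This is the degree zero part of Gersten's conjecture. It is known for unramified
rings \cite{Qui73}, \cite{GL87}, \cite{Pan03}, for $p\leq 2$ \cite{Smo87}, and
with rational coefficients \cite{GS87}. Chen and Ding \cite{CD26} have recently
deduced the closely related vanishing of local Chow groups from resolution of
singularities. In higher degrees there are now ramified counterexamples to
Gersten's conjecture, with finite coefficients \cite{Fel26} and integrally
\cite{OAI26}.
\end{remark}

\sn
Over singular rings, complete intersections need not generate $K_0(\cM_A^3(3))$,
by the example of Dutta, Hochster and McLaughlin \cite{DHM85}. Two larger families
of generators of $K_0(\cM_A^p(p))$ are known when $A$ is local and Cohen-Macaulay.
Smoke \cite{Smo87} used cyclic modules $A/I$. Mochizuki
\cite[Theorem~0.2]{Moc13} used the modules
\begin{equation}\label{equ:Moc}
F/\ang{\im\psi_1,\ldots,\im\psi_p},
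\end{equation}
where the $\psi_k$ are endomorphisms of a free module $F$ whose determinants form
a regular sequence. These theorems bound neither the number of generators of $I$
nor the rank of $F$. Our first result gives the best possible bound for both, and
it removes the assumptions on $A$.

\begin{thm}[\bf Generator theorem]\label{thm:A}
Let $p\geq 3$.\\
$\mathrm{(1)}$ Let $A$ be any commutative noetherian ring with $\cM_A^p(p)\neq 0$.
Then every element of $K_0(\cM_A^p(p))$ is of the form
$$[A/(f_1,\ldots,f_p,g,h)]-[A/(f'_1,\ldots,f'_p)],$$
where $f_1,\ldots,f_p$ and $f'_1,\ldots,f'_p$ are regular sequences and both
modules are in $\cM_A^p(p)$. In particular the objects of the form
$(\ref{equ:Moc})$ with $F$ of rank two generate the group.\\
$\mathrm{(2)}$ There is a local hypersurface domain $A$ of dimension $p$ such that
the cyclic objects defined by $p+1$ equations do not span
$K_0(\cM_A^p(p))\otimes\bbQ$.
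\end{thm}

\sn
Mochizuki's generators come from the main theorem of \cite{Moc13}, which concerns
a fixed support and all $K$-groups. For a regular sequence $\ff=(f_1,\ldots,f_p)$,
let $\cM_A^{\ff}(p)$ be the category of finitely generated modules of projective
dimension at most $p$ supported on $V(\ff)$. If $\ff$ is regular in every order,
then \cite[Theorem~0.3]{Moc13} identifies the $K$-theory of Koszul cubes, with
total quasi-isomorphisms as weak equivalences:
\begin{equation}\label{equ:comp}
K_n(\mathbf{Kos}_A^{\ff};\mathrm{tq})\cong K_n(\cM_A^{\ff}(p)).
\end{equation}
The aim of that comparison is to find generators, and \cite{Moc13} extracts
explicit ones for $n=0$. Our main theorem represents each element of the groups
$(\ref{equ:comp})$, in any degree, by a single perfect ideal with two more
generators than a complete intersection. Put
\begin{align*}
A\ang{n}&=A[u_1,v_1,\ldots,u_n,v_n]/(u_1v_1,\ldots,u_nv_n),\\
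\ff\ang{n}&=(f_1,\ldots,f_p,u_1+v_1,\ldots,u_n+v_n).
\end{align*}
By a {\bf power} of a sequence we mean a sequence obtained by raising each term to
some positive exponent.

\begin{thm}[\bf Higher generator theorem]\label{thm:B}
Let $A$ be a commutative noetherian ring, $\ff$ a regular sequence of length
$p\geq 0$, and $n\geq 0$. Put $q=p+n$.\\
$\mathrm{(1)}$ There is a canonical split injection
$$\sigma_n:K_n(\cM_A^{\ff}(p))\to K_0(\cM_{A\ang{n}}^{\ff\ang{n}}(q)).$$
For $n\geq 1$ it has a retraction $\rho_n$ which kills $[A\ang{n}/\ff\ang{n}]$.\\
$\mathrm{(2)}$ Assume $q\geq 3$. For each $\alpha\in K_n(\cM_A^{\ff}(p))$ there is
a perfect ideal $I$ of grade $q$ in $A\ang{n}$, generated by a power of
$\ff\ang{n}$ and two further elements, such that
$$\sigma_n(\alpha)=[A\ang{n}/I]-m[A\ang{n}/\ff\ang{n}]$$
for some $m\geq 1$. In particular $\alpha=\rho_n[A\ang{n}/I]$ if $n\geq 1$.\\
$\mathrm{(3)}$ The number $q+2$ is optimal for every pair $(p,n)$ with $q\geq 3$:
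for suitable $A$, $\ff$ and $\alpha$, the element $\sigma_n(\alpha)$ is not in the
subgroup generated by the cyclic objects defined by $q+1$ equations.
\end{thm}

\sn
The case $p=0$ describes $K_n(A)$ itself. For $q\leq 2$, see \ref{rem:small}. The
existence statements rest on the following theorem, which makes no assumption on
projective dimension.

\begin{thm}[\bf See Theorem~\ref{thm:emb}]\label{thm:C}
Let $\ff$ be a regular sequence of length $p\geq 3$ and $M$ a finitely generated
module supported on $V(\ff)$. Then there is an exact sequence
$$0\to M\to A/(f_1^{a_1},\ldots,f_p^{a_p},g,h)\to N\to 0$$
in which $N$ has a finite filtration with all quotients isomorphic to $A/\ff$.
\end{thm}

\sn
This resembles the theorem of Bruns \cite{Bru76} that ideals with three generators
realize the tails of all finite free resolutions. Those ideals are usually not
perfect, whereas the ideal above is perfect whenever $M$ is perfect of grade $p$.

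\sn
It remains to ask what fewer equations generate. Let $G_r\subset K_0(\cM_A^p(p))$
be the subgroup generated by the objects $A/I$ such that $I$ is generated by $r$
elements. For $p\geq 3$ we have $G_p\subset G_{p+1}\subset G_{p+2}=K_0(\cM_A^p(p))$.
Let $\dagger$ be the involution induced by $\Ext^p_A(-,A)$, and let $\Psi$ be the
second Adams operation.

\begin{thm}[\bf See Theorems~\ref{thm:sym} and \ref{thm:ci}]\label{thm:D}
$\mathrm{(1)}$ For any $A$ and $p\geq 3$, the group $G_{p+1}$ is generated by the
symmetrically self-dual modules. In particular $G_{p+1}[1/2]$ is the
$\dagger$-invariant part of $K_0(\cM_A^p(p))[1/2]$.\\
$\mathrm{(2)}$ If $A$ is a Cohen-Macaulay local ring and $1\leq p\leq\dim A$, then
$$G_p\otimes\bbQ=\{\alpha\in K_0(\cM_A^p(p))\otimes\bbQ\ ;\ \Psi\alpha=2^p\alpha\}.$$
\end{thm}

\sn
Assertion (2) extends the rational theorem of Gillet and Soul\'e \cite{GS87} to
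singular rings: the classes of lower Adams weight are the only rational
obstruction to generation by complete intersections. We do not determine $G_p$
integrally, and we make no claim on Conjecture~\ref{con:gen} itself.

\sn
The paper is organized as follows. Section~\ref{sec:perf} collects the facts we
use about perfect modules and $K$-theory with supports. In section~\ref{sec:emb}
we prove Theorem~\ref{thm:C} by two explicit operations on presentation matrices.
In section~\ref{sec:higher} we pass from $K_0$ to $K_n$. Section~\ref{sec:aci}
treats $p+1$ equations and proves the optimality statements. The last section
treats $p$ equations.

\sn
\textbf{Conventions.}

\sn
$\mathrm{(1)}$ {\bf Commutative algebra.}
Rings are commutative and noetherian, and modules are finitely generated. A regular
sequence generates a proper ideal, which we denote by the same letter as the
sequence. For a tuple $\ba=(a_1,\ldots,a_p)$ of positive integers we put
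$\ff^{\ba}=(f_1^{a_1},\ldots,f_p^{a_p})$. It is regular if $\ff$ is
\cite[Theorem~16.1]{Mat86}. {\bf Prime avoidance} means the following statement
\cite[Theorem~124]{Kap74}: if an ideal $(a)+J$ is contained in none of finitely
many primes, then some element of $a+J$ lies in none of them.

\sn
$\mathrm{(2)}$ {\bf $K$-theory.}
For a sequence $\fg$ in a ring $R$, we write $\bbK(R\on\fg)$ for the non-connective
$K$-theory spectrum of perfect complexes supported on $V(\fg)$ \cite{TT90}, and
$K_n(R\on\fg)$ for its homotopy groups. We use similar notation for schemes. For
units $b_j$, the {\bf symbol} $\{b_1,\ldots,b_m\}\in K_m(R)$ is the product of their
classes in $K_1(R)$. A subscript $\bbQ$ means $\otimes\bbQ$.

\section{Perfect modules and $K$-theory with supports}\label{sec:perf}

In this section we record standard facts in the form in which they will be used.
Let $\ff$ be a regular sequence of length $p$ in $A$. By the long exact sequence
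of $\Ext$, the category $\cM_A^{\ff}(p)$ is closed under extensions and under
kernels of surjections between its objects.

\begin{lem}\label{lem:union}
$\mathrm{(1)}$ Every non-zero object of $\cM_A^p(p)$ is annihilated by a regular
sequence of length $p$. If $\cM_A^p(p)\neq 0$, it is the directed union of the
categories $\cM_A^{\ff}(p)$.\\
$\mathrm{(2)}$ Let $A/I$ be a non-zero object of $\cM_A^p(p)$, where $I$ is
generated by $r\geq p$ elements. Then $I$ has a system of $r$ generators whose
first $p$ terms form a regular sequence.
\end{lem}

\begin{proof}[\bf Proof]
(1) Let $M$ be such an object, $\pp\in\Supp M$, and $\qq\subset\pp$ a minimal prime
of $\Supp M$. The new intersection theorem \cite{Rob87} and the Auslander-Buchsbaum
formula give
$$p\leq\dim A_{\qq}\leq\pd M_{\qq}\leq\pd M_{\pp}\leq\operatorname{depth}A_{\pp}.$$
Hence the annihilator of $M$ has grade at least $p$. The union is directed because
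a product of two ideals of grade at least $p$ has grade at least $p$.

(2) Let $I=(a_1,\ldots,a_r)$, and suppose that $a_1,\ldots,a_{j-1}$ is regular for
some $j\leq p$. By (1), no associated prime of $A/(a_1,\ldots,a_{j-1})$ contains
$I$, so none contains $(a_j,\ldots,a_r)$. By prime avoidance we can add to $a_j$ an
element of $(a_{j+1},\ldots,a_r)$ so that $a_1,\ldots,a_j$ becomes regular.
\end{proof}

\begin{rev}[\bf Duality]\label{rev:dual}
For $M$ in $\cM_A^{\ff}(p)$ we have $\Ext^i_A(M,A)=0$ for $i\neq p$. So the dual of
a projective resolution of length $p$ resolves $M^{\dagger}=\Ext_A^p(M,A)$, and
$\dagger$ is an exact duality on $\cM_A^{\ff}(p)$.

Put $B=A/\ff$ and $D=\Hom_A(-,B)$. If $\ff M=0$, there is a natural isomorphism
$M^{\dagger}\cong DM$ \cite[Lemma~1.2.4]{BH98}. Thus $D$ preserves the $B$-modules
which lie in $\cM_A^{\ff}(p)$, and it preserves short exact sequences of such
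modules. Applying $D$ twice to a free presentation over $B$, we see that the
evaluation map $M\to DDM$ is bijective for these modules.
\end{rev}

\begin{rev}[\bf $K$-theory with supports]\label{rev:K}
$\mathrm{(1)}$ For $n\geq 0$, the natural map
$K_n(\cM_A^{\ff}(p))\to K_n(A\on\ff)$ is an isomorphism \cite{HM10}. We identify
these groups.\\
$\mathrm{(2)}$ For a sequence $\fg$ and an element $w$ in a ring $R$, there is a
fibration sequence \cite[Theorem~7.4]{TT90}
$$\bbK(R\on\fg,w)\to\bbK(R\on\fg)\to\bbK(R[1/w]\on\fg).$$
Its boundary map $\partial$ is $K_*(R)$-linear up to sign. If $\fg$ is regular and
$w$ is a non-zero divisor on $R/\fg$, then
\begin{equation}\label{equ:bd}
\partial([R/\fg]\cdot\{w\})=\pm[R/(\fg,w)].
\end{equation}
$\mathrm{(3)}$ Taking duals of perfect complexes induces an involution $\vee$ on
these groups. It commutes with base change, products and boundary maps. On
$K_n(R)$, $n\geq 1$, it is induced by the inverse transpose on $GL(R)$. On
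$K_0(A\on\ff)$ we have $\alpha^{\dagger}=(-1)^p\alpha^{\vee}$ by \ref{rev:dual}.
\end{rev}

\section{An embedding theorem}\label{sec:emb}

In this section we shrink a presentation matrix step by step, at the cost of
replacing the regular sequence by a power. Lemma~\ref{lem:row} removes a
generator, and Lemma~\ref{lem:col} removes a relation. Both constructions are
made over a polynomial ring and then specialized.

Fix a regular sequence $\ff=(f_1,\ldots,f_p)$ in $A$ and put $P=A[x_1,\ldots,x_p]$.
For a $P$-module $E$ we put $\overline{E}=E/(x_1-f_1,\ldots,x_p-f_p)E$.

\begin{df}
$\mathrm{(1)}$ An $A$-module is {\bf $\ff$-filtered} if it has a finite filtration
whose successive quotients are all isomorphic to $A/\ff$. Such a module lies in
$\cM_A^{\ff}(p)$. We write $M\prec_{\ff}M'$ if there is an injection $M\to M'$
with $\ff$-filtered cokernel. This relation is reflexive and transitive.\\
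$\mathrm{(2)}$ A {\bf triangular basis} of a $P$-module $E$ is an $A$-basis
$e_1,\ldots,e_r$ such that $x_ke_i\in\sum_{j>i}Ae_j$ for all $i$ and $k$. An element
of $e_i+\sum_{j>i}Ae_j$ is said to have {\bf leading term} $e_i$.\\
$\mathrm{(3)}$ For an $n\times m$ matrix $T$ over $A$, we put
$M_{\ff}(T)=\coker\bigl(T:(A/\ff)^m\to(A/\ff)^n\bigr)$.
\end{df}

\begin{lem}\label{lem:tri}
Let $E$ be a $P$-module with a triangular basis $e_1,\ldots,e_r$.\\
$\mathrm{(1)}$ We have $\Tor_1^P(E,\overline{P})=0$, and $\overline{E}$ is
$\ff$-filtered with $r$ quotients. In particular $A/\ff^{\ba}$ is $\ff$-filtered
with $a_1\cdots a_p$ quotients.\\
$\mathrm{(2)}$ Let $U\subset V\subset E$ be $P$-submodules with
$(x_1,\ldots,x_p)V\subset U$. Assume that $V$ is spanned over $A$ by elements which
have pairwise distinct leading terms. Then these elements form an $A$-basis of
$V$, and
$$(V/U)\otimes_AA/\ff\ \prec_{\ff}\ \overline{E/U}.$$
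\end{lem}

\begin{proof}[\bf Proof]
(1) The $P$-submodules $\sum_{j\geq i}Ae_j$ filter $E$ with quotients
$P/(x_1,\ldots,x_p)$. The module $\Tor_j^P(P/(x_1,\ldots,x_p),\overline{P})$ is the
$j$-th Koszul homology of $\ff$. It is $A/\ff$ for $j=0$ and zero for $j>0$. The
first assertion follows by induction on $r$. For the second, take
$E=P/(x_1^{a_1},\ldots,x_p^{a_p})$ with its monomial basis ordered by degree.

(2) Replace each $e_i$ which occurs as a leading term by the corresponding given
element. This change of basis is unitriangular, so the new basis is again
triangular. Hence the given elements form a basis of $V$, and the remaining $e_i$
give a triangular basis of $E/V$. By (1), the sequence
$$0\to\overline{V/U}\to\overline{E/U}\to\overline{E/V}\to 0$$
is exact and its last term is $\ff$-filtered. Since the $x_k$ act as zero on $V/U$,
its first term is $(V/U)\otimes_AA/\ff$.
\end{proof}

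\sn
For the rest of this section we assume $p\geq 3$, and we write $x$, $y$, $z$ for
$x_1$, $x_2$, $x_3$.

\begin{lem}[\bf Removing a generator]\label{lem:row}
Let $T=(t_{ij})$ be an $n\times m$ matrix over $A$ with $n,m\geq 2$ and
$t_{12}=t_{21}$. Put $\ba=(3,3,2,1,\ldots,1)$. Then there is an $(n-1)\times(m-1)$
matrix $T'$ over $A$, symmetric if $T$ is, such that
$M_{\ff}(T)\prec_{\ff}M_{\ff^{\ba}}(T')$.
\end{lem}

\begin{proof}[\bf Proof]
Put $C=P/(x^3,y^3,z^2,x_4,\ldots,x_p)$ and
$$s_1=xy^2z,\qquad s_2=x^2yz,\qquad \omega=x^2y^2z.$$
Consider the $(n-1)\times(m-1)$ matrix of polynomials
$$\Theta=\begin{pmatrix}
x^2y^2+z(t_{11}y^2+t_{12}xy+t_{22}x^2)&(t_{1j}s_1+t_{2j}s_2)_{j\geq 3}\\[2pt]
(t_{i1}s_1+t_{i2}s_2)_{i\geq 3}&(t_{ij}\omega)_{i,j\geq 3}
\end{pmatrix}.$$
It is symmetric if $T$ is. Let $T'$ be its value at $(x,y,z)=(f_1,f_2,f_3)$. Let
$E=C^{n-1}$, with basis $\epsilon,\epsilon_3,\ldots,\epsilon_n$, and let $U\subset E$
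be the $P$-submodule generated by the columns of $\Theta$. Then
$\overline{E/U}=M_{\ff^{\ba}}(T')$.

Put $q_1=s_1\epsilon$, $q_2=s_2\epsilon$, and $q_i=\omega\epsilon_i$ for $i\geq 3$.
Put $r_j=\sum_{i=1}^nt_{ij}q_i$ for $1\leq j\leq m$. If $c$ denotes the first column
of $\Theta$, then the other columns are $r_3,\ldots,r_m$. Using $t_{12}=t_{21}$, we
compute in $E$
$$xc=r_1,\qquad yc=r_2,\qquad zc=xq_1=yq_2=\omega\epsilon.$$
All other products of a variable with $c$, $q_i$ or $\omega\epsilon$ vanish.
Therefore
$$U=Ac+A\omega\epsilon+\sum_{j=1}^mAr_j,$$
and $V=Ac+A\omega\epsilon+\sum_{i=1}^nAq_i$ is a $P$-submodule containing $U$ with
$(x_1,\ldots,x_p)V\subset U$.

Give $x$, $y$, $z$ the weights $1$, $1$, $5$, and order the monomial basis of $E$ by
increasing weight, breaking ties arbitrarily. This basis is triangular. The leading
term of $c$ is $x^2y^2\epsilon$, since all its other terms involve $z$. The elements
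$\omega\epsilon,q_1,\ldots,q_n$ are distinct basis vectors different from
$x^2y^2\epsilon$. So \ref{lem:tri} (2) applies. In particular
$c,\omega\epsilon,q_1,\ldots,q_n$ is an $A$-basis of $V$, whence $V/U\cong\coker T$,
and the assertion follows.
\end{proof}

\begin{lem}[\bf Removing a relation]\label{lem:col}
Let $T=(t_1,\ldots,t_m)$ be a $1\times m$ matrix over $A$ with $m\geq 3$. Put
$\ba=(2,4,2,1,\ldots,1)$. Then there is a $1\times(m-1)$ matrix $T'$ over $A$ such
that $M_{\ff}(T)\prec_{\ff}M_{\ff^{\ba}}(T')$.
\end{lem}

\begin{proof}[\bf Proof]
Put $E=P/(x^2,y^4,z^2,x_4,\ldots,x_p)$, $s=xy^2z$, $\omega=xy^3z$, and
$$g=xy^3+z(t_1y^2+t_1t_3x+t_2xy),\qquad h=y^3z+t_3xyz.$$
The products of these elements with $x$, $y$, $z$ in $E$ are as follows.
$$\begin{array}{c|cccc}
 & g & h & s & \omega\\ \hline
x & t_1s & \omega & 0 & 0\\
y & t_1h+t_2s & t_3s & \omega & 0\\
z & \omega & 0 & 0 & 0
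\end{array}$$
Let $U\subset E$ be the ideal generated by the $m-1$ elements
$g,h,t_4s,\ldots,t_ms$. Let $T'$ be the row of the values of these polynomials at
$(x,y,z)=(f_1,f_2,f_3)$, so that $\overline{E/U}=M_{\ff^{\ba}}(T')$. The table shows
that
$$U=Ag+Ah+A\omega+(t_1,\ldots,t_m)s,$$
and that $V=Ag+Ah+A\omega+As$ is an ideal containing $U$ with
$(x_1,\ldots,x_p)V\subset U$.

Give $x$, $y$, $z$ the weights $4$, $1$, $8$, and order the monomial basis of $E$ by
increasing weight. This basis is triangular. The elements $g$, $h$, $s$, $\omega$
have the distinct leading terms $xy^3$, $y^3z$, $xy^2z$, $xy^3z$. So \ref{lem:tri} (2)
applies, with $V/U\cong A/(t_1,\ldots,t_m)$.
\end{proof}

\begin{thm}[\bf Embedding theorem]\label{thm:emb}
Let $p\geq 3$ and let $M$ be an $A$-module supported on $V(\ff)$.\\
$\mathrm{(1)}$ There are a power $\ff^{\ba}$ and elements $g,h\in A$ such that
$M\prec_{\ff}A/(\ff^{\ba},g,h)$.\\
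$\mathrm{(2)}$ If $M\cong M_{\ff}(T)$ for a symmetric matrix $T$, we can take $h=0$.
\end{thm}

\begin{proof}[\bf Proof]
By \ref{lem:tri} (1), the relation $\prec_{\ff'}$ implies $\prec_{\ff}$ for every
power $\ff'$ of $\ff$. So we may apply \ref{lem:row} and \ref{lem:col} repeatedly,
each time to the power of $\ff$ produced by the previous step.

(1) Some power $\ff'$ of $\ff$ annihilates $M$. Hence $M\cong M_{\ff'}(T)$ for a
matrix $T$ with at least one row. If $T$ has more than one row, we insert two zero
columns on its left. This does not change the module, and it makes
$t_{12}=t_{21}=0$. Then \ref{lem:row} lowers the number of rows by one. After
finitely many steps a single row remains. Now \ref{lem:col} lowers its length until
the length is at most two.

(2) We apply \ref{lem:row} without inserting columns. The matrix stays symmetric,
and the process ends with a $1\times 1$ matrix.
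\end{proof}

\begin{rem}
The theorem is false for $p=2$. Let $A=k[[s,t]]$ for a field $k$, and let
$\ff=(s,t)$. If $I$ is a proper ideal of finite colength with four generators, then
the last Betti number of $A/I$ is at most three. So the socle of $A/I$ has dimension
at most three, and $k^4$ does not embed in $A/I$.
\end{rem}

\begin{cor}\label{cor:K0}
If $p\geq 3$, every element of $K_0(\cM_A^{\ff}(p))$ is of the form
$$[A/(\ff^{\ba},g,h)]-m[A/\ff],$$
where $m\geq 1$ and $A/(\ff^{\ba},g,h)$ is a non-zero object of $\cM_A^{\ff}(p)$.
\end{cor}

\begin{proof}[\bf Proof]
Write the element as $[M]-[M']$ with $M\neq 0$. Choose a surjection
$(A/\ff')^r\to M'$, where $\ff'$ is a power of $\ff$ and $r\geq 1$. Its kernel $L$
is in $\cM_A^{\ff}(p)$. By \ref{lem:tri} (1), the element equals
$[M\oplus L]-m'[A/\ff]$ with $m'\geq 1$. Now apply \ref{thm:emb} (1) to $M\oplus L$.
The resulting cyclic module is an extension of an $\ff$-filtered module by
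$M\oplus L$. So it lies in $\cM_A^{\ff}(p)$, and its class is
$[M\oplus L]+m''[A/\ff]$ with $m''\geq 0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:A} (1)]
By \ref{lem:union}, the given class comes from some $K_0(\cM_A^{\ff}(p))$. The first
assertion follows from \ref{cor:K0} and the equality
$m[A/\ff]=[A/(f_1^m,f_2,\ldots,f_p)]$. For the second, take any regular sequence
$\ff$ and any $g,h\in A$, and put
$$\psi_1=\begin{pmatrix}f_1&g\\0&1\end{pmatrix},\quad
\psi_2=\begin{pmatrix}f_2&h\\0&1\end{pmatrix},\quad
\psi_k=\begin{pmatrix}f_k&0\\0&1\end{pmatrix}\quad(3\leq k\leq p).$$
Then $\det\psi_k=f_k$ for all $k$, and
$A^2/\ang{\im\psi_1,\ldots,\im\psi_p}\cong A/(\ff,g,h)$.
\end{proof}

\section{Generators of the higher $K$-groups}\label{sec:higher}

In this section we lower the degree of a $K$-theory class by one, while raising the
codimension of its support by one. The two branches of a node play a role similar
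to that of the two differentials of Grayson's binary complexes \cite{Gra12}. The
use of localization sequences to produce modules of finite projective dimension
goes back to Levine \cite{Lev88} and to Roberts and Srinivas \cite{RS03}. Let $\ff$
be a regular sequence in $A$ of any length $p\geq 0$.

\begin{lem}\label{lem:r}
There is a map of spectra $r:\bbK(A[u^{\pm1}]\on\ff)\to\bbK(A\on\ff)$ whose
restriction to $\bbK(A[u]\on\ff)$ is homotopic to the base change along
$u\mapsto 0$.
\end{lem}

\begin{proof}[\bf Proof]
By \ref{rev:K} (2), it is enough to show that the base change is null-homotopic on
$\bbK(A[u]\on\ff,u)$. Let $E$ be a perfect complex over $A[u]$ supported on
$V(\ff,u)$. Its homology is killed by a power of $u$, so it is finitely generated
over $A$. As $A[u]$ is flat over $A$, the complex $E$ has finite Tor-dimension over
$A$. Thus restriction of scalars is an exact functor $\Phi$ to perfect complexes
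over $A$ supported on $V(\ff)$. The base change $E\otimes^L_{A[u]}A$ is naturally the
cone of $u:\Phi E\to\Phi E$. By the additivity theorem, it induces the map
$\bbK(\Phi)-\bbK(\Phi)\simeq 0$.
\end{proof}

\sn
Put $R=A[u,v]/(uv)$ and $w=u+v$. The ring $R$ is free over $A$, and $R/\ff R$ embeds
in $(A/\ff)[u]\times(A/\ff)[v]$. Hence $(\ff,w)$ is a regular sequence in $R$. The
orthogonal idempotents $u/w$ and $v/w$ give $R[1/w]=A[u^{\pm1}]\times A[v^{\pm1}]$.
So \ref{rev:K} (2) provides a boundary map
$$\partial:K_j(A[u^{\pm1}]\on\ff)\oplus K_j(A[v^{\pm1}]\on\ff)\to K_{j-1}(R\on\ff,w).$$

\begin{df}\label{df:sigma}
For $\alpha\in K_j(A\on\ff)$, let $\alpha_u$ be its base change to $A[u^{\pm1}]$,
and put $\sigma(\alpha)=\partial(\alpha_u,0)$. Iterating $n$ times, we obtain
$$\sigma_n:K_j(A\on\ff)\to K_{j-n}(A\ang{n}\on\ff\ang{n}).$$
We let $\sigma_0$ be the identity.
\end{df}

\begin{prop}\label{prop:split}
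For each $j\geq 1$, the map $\sigma$ has a retraction
$$\rho:K_{j-1}(R\on\ff,w)\to K_j(A\on\ff),$$
and for $j=1$ it can be chosen so that $\rho[R/(\ff,w)]=0$.
\end{prop}

\begin{proof}[\bf Proof]
Let $r_u$ be the map of \ref{lem:r}, and let $r_v$ be the same map with the variable
renamed. Consider
$$r_u-r_v:\bbK(R[1/w]\on\ff)\to\bbK(A\on\ff).$$
The homomorphisms from $R$ to $A[u^{\pm1}]$ and $A[v^{\pm1}]$ factor through $A[u]$
and $A[v]$. So on $\bbK(R\on\ff)$, both $r_u$ and $r_v$ are homotopic to the base
change along $u,v\mapsto 0$. Hence $r_u-r_v$ factors through the cofibre
$\Sigma\bbK(R\on\ff,w)$ of the restriction map. On homotopy groups we get a
homomorphism $\rho$ with
$$\rho\,\partial(\beta,\gamma)=r_u(\beta)-r_v(\gamma).$$
Since $\alpha_u$ comes from $A[u]$, we have $\rho\sigma(\alpha)=r_u(\alpha_u)=\alpha$.
Finally the unit $w$ corresponds to the pair $(u,v)$. So $(\ref{equ:bd})$ gives
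$$\pm\rho[R/(\ff,w)]=r_u([A/\ff]\cdot\{u\})-r_v([A/\ff]\cdot\{v\})=0.$$
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:B} (1) and (2)]
The sequence $\ff\ang{n}$ is regular of length $q$. So by \ref{rev:K} (1), the map
$\sigma_n$ of \ref{df:sigma} with $j=n$ has the required source and target. Let
$\rho_n$ be the composition of the $n$ retractions given by \ref{prop:split}. The
one applied first kills $[A\ang{n}/\ff\ang{n}]$. This proves (1). For (2), apply
\ref{cor:K0} to the ring $A\ang{n}$, the sequence $\ff\ang{n}$ and the class
$\sigma_n(\alpha)$.
\end{proof}

\begin{rem}\label{rem:small}
The group $K_n(A\on\ff)$ is also a retract of $K_n(A[u]\on\ff,u)$. One map lets $u$
act as zero, and the other is induced by the functor $\Phi$ in the proof of
\ref{lem:r}. So if $p+n\leq 2$, we may first adjoin $3-p-n$ variables to $A$ and to
$\ff$. Then Theorem~\ref{thm:B} (2) applies and uses five equations.
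\end{rem}

\section{Almost complete intersections}\label{sec:aci}

In this section we compute $G_{p+1}$ and deduce that our bounds are optimal. One
inclusion in Theorem~\ref{thm:sym} is a form of the classical link between almost
complete intersections and Gorenstein ideals \cite{PS74}. The other comes from
\ref{thm:emb} (2).

\begin{df}
An object $M$ of $\cM_A^p(p)$ is {\bf symmetrically self-dual} if there are a regular
sequence $\ff$ of length $p$ with $\ff M=0$ and a symmetric bilinear form
$M\times M\to A/\ff$ whose adjoint $M\to\Hom_A(M,A/\ff)$ is bijective.
\end{df}

\begin{thm}\label{thm:sym}
Let $p\geq 3$. Then $G_{p+1}$ is the subgroup of $K_0(\cM_A^p(p))$ generated by the
symmetrically self-dual modules. Every element of $G_{p+1}$ is fixed by $\dagger$,
and $\alpha+\alpha^{\dagger}\in G_{p+1}$ for every $\alpha\in K_0(\cM_A^p(p))$.
\end{thm}

\begin{proof}[\bf Proof]
We use the notation $B=A/\ff$ and $D=\Hom_A(-,B)$ of \ref{rev:dual}.

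Let $A/I$ be a non-zero object defined by $p+1$ equations. By \ref{lem:union} (2),
we can write $A/I=B/gB$ for a regular sequence $\ff$ and some $g\in A$. The kernel
$gB$ of $B\to A/I$ lies in $\cM_A^{\ff}(p)$. The formula $(gb,gb')\mapsto gbb'$ gives
a well-defined symmetric form on $gB$ with injective adjoint. By \ref{rev:dual}, the
restriction map $DB\to D(gB)$ is surjective. So every element of $D(gB)$ is
multiplication by some $b\in B$, and this is the image of $gb$ under the adjoint.
Thus $gB$ is symmetrically self-dual. So is $B$, and $[A/I]=[B]-[gB]$.

Conversely, let $M$ be symmetrically self-dual with respect to $\ff$, with adjoint
$\phi:M\to DM$. Choose a surjection $\pi:B^n\to M$ with $n\geq 1$, and let $L$ be its
kernel. By \ref{rev:dual} we have an exact sequence
$$0\to M\xrightarrow{D\pi\circ\phi}D(B^n)\to DL\to 0$$
in $\cM_A^{\ff}(p)$. The matrix of $D\pi\circ\phi\circ\pi$ is the Gram matrix of the
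chosen generators of $M$. It lifts to a symmetric matrix $T$ over $A$, and
$DL\cong M_{\ff}(T)$. By \ref{thm:emb} (2), $DL\prec_{\ff}A/(\ff^{\ba},g)$ for some
$\ba$ and $g$. This cyclic module lies in $\cM_A^{\ff}(p)$, and for some $m$ we have
$$[M]=n[B]-[DL]=m[B]-[A/(\ff^{\ba},g)]\in G_{p+1}.$$

A symmetrically self-dual module $M$ is isomorphic to $M^{\dagger}$, so $\dagger$
fixes $G_{p+1}$. Finally let $M$ be any object annihilated by $\ff$. The form
$((a,\lambda),(b,\mu))\mapsto\lambda(b)+\mu(a)$ on $M\oplus DM$ has bijective adjoint,
since $M\to DDM$ is bijective. Hence $[M]+[M]^{\dagger}\in G_{p+1}$.
\end{proof}

\sn
To prove optimality it is now enough to find classes which are not fixed by
$\dagger$. The first example uses the relation between duality and intersection
multiplicities, for which see \cite{FH08}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:A} (2)]
Let $k$ be a field and $A'$ the local ring of $k[y_1,y_2,y_3,y_4]/(y_1y_4-y_2y_3)$ at
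the origin. Put $\pp=(y_1,y_2)$. By \cite{DHM85}, there is an $A'$-module $M$ of
finite length and finite projective dimension such that
$$\sum_i(-1)^i\operatorname{length}\Tor_i^{A'}(M,A'/\pp)=-1.$$
Let $(A,\mm)$ be the local ring of $A'[z_4,\ldots,z_p]$ at the origin. Letting the
$z_i$ act as zero, we regard $M$ as an object of $\cM_A^p(p)$. The ring $Q=A/\pp A$ is
regular of dimension $p-1$, and base change gives a homomorphism
$$\chi:K_0(\cM_A^p(p))=K_0(A\on\mm)\to K_0(Q\on\mm)=\bbZ.$$
Since $A$ is flat over $A'$, we have $\chi[M]=-1$. The target is generated by the
Koszul complex on a regular system of parameters of $Q$, so $\vee$ acts on it by
$(-1)^{p-1}$. By \ref{rev:K} (3), $\chi(\alpha^{\dagger})=-\chi(\alpha)$ for all
$\alpha$. Hence the non-zero homomorphism $\chi$ vanishes on $G_{p+1}$ by
\ref{thm:sym}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:B} (3)]
Permutation matrices define a homomorphism $\bbZ/24=\pi_3^s\to K_3(\bbQ)$, which is
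injective \cite{Qui76} (see also \cite[VI.2]{Wei13}). Let $\nu$ be the image of a
generator. The inverse transpose fixes permutation matrices, so $\nu^{\vee}=\nu$. Put
$$k=\bbQ(t_4,\ldots,t_q),\qquad\beta=\nu\cdot\{t_4,\ldots,t_q\}\in K_q(k).$$
Then $\beta^{\vee}=(-1)^{q-3}\beta$. The successive residues at $t_q=0,\ldots,t_4=0$
send $\beta$ to $\pm\nu$, so $2\beta\neq 0$.

Take $A=k\ang{p}$, $\ff=(u_1+v_1,\ldots,u_p+v_p)$ and
$\alpha=\sigma_p(\beta)\in K_n(A\on\ff)$. Then $A\ang{n}=k\ang{q}$, and
$\delta=\sigma_n(\alpha)$ equals $\sigma_q(\beta)$. The map $\sigma_q$ is injective
by \ref{prop:split}, and it commutes with $\vee$ by \ref{rev:K} (3). Therefore
$$\delta^{\dagger}=(-1)^q\delta^{\vee}=-\delta\neq\delta.$$
The support $V(\ff\ang{n})$ is a single closed point. If $R$ is the local ring of
$k\ang{q}$ at this point, then $\dim R=q$, and localization identifies
$\cM_{A\ang{n}}^{\ff\ang{n}}(q)$ with $\cM_R^q(q)$ compatibly with $\dagger$. By
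\ref{thm:sym}, $\delta$ is not in the subgroup $G_{q+1}$ of $K_0(\cM_R^q(q))$.
\end{proof}

\section{Complete intersections and Adams weights}\label{sec:ci}

In this section $A$ is a Cohen-Macaulay local ring. We first show that the classes
of top Adams weight are sums of iterated residues of symbols. A moving lemma then
turns such residues into complete intersections. The moving argument is in the
spirit of the approximation argument of Kato and Saito \cite[\S 2]{KS86} for the top
cohomology of Milnor $K$-sheaves.

\begin{nt}
Put $X=\Spec A$, and let $X^i$ be the set of points of codimension $i$. For
$0\leq i\leq\dim A$ and $n\geq 0$ put
$$K_n^i(A)=K_n(\cM_A^i(i))=\varinjlim_{\operatorname{codim}Z\geq i}K_n(X\on Z).$$
The second equality follows from \ref{lem:union} and \ref{rev:K} (1). For $x\in X^i$
with local ring $(\cO_x,\mm_x)$, put $K_n(x)=K_n^i(\cO_x)$. In the limit, the
localization sequences of \cite{TT90} give exact sequences (see \cite{Bal09})
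\begin{equation}\label{equ:niv}
K_{n+1}^{i-1}(A)\to\bigoplus_{y\in X^{i-1}}K_{n+1}(y)\xrightarrow{\partial}
K_n^i(A)\to K_n^{i-1}(A).
\end{equation}
Let $d$ be the composition of $\partial$ with $K_n^i(A)\to\bigoplus_{x\in X^i}K_n(x)$,
and let $d_x$ be its $x$-component. By exactness, $\partial d=0$ and $d_xd=0$. The map
$d_x$ is the projection to the summands with $y\in\Spec\cO_x$, followed by the map
$\partial$ for the ring $\cO_x$. The latter map is $K_*(\cO_x)$-linear up to sign.
\end{nt}

\begin{rev}[\bf Adams operations]\label{rev:Adams}
$\mathrm{(1)}$ For a noetherian scheme $Y$ of finite dimension, a closed subset $Z$
and $n\geq 0$, the second Adams operation $\Psi$ is an endomorphism of $K_n(Y\on Z)$.
It commutes with pull-backs, enlargement of supports and boundary maps. It is
constructed in \cite{GS99} on the Zariski hypercohomology of $\bbZ\times BGL^+$,
which computes these groups by the localization and descent theorems of \cite{TT90}.
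See also \cite{Lev97}. In particular $\Psi$ acts on the sequence $(\ref{equ:niv})$.\\
$\mathrm{(2)}$ For a ring $R$, the operation $\Psi$ multiplies symbols in $K_n(R)$ by
$2^n$. If $R$ is local, then $K_n(R)_{\bbQ}$ is the sum of the eigenspaces of $\Psi$
with eigenvalues $2^j$, $0\leq j\leq n$. For $n\geq 1$, the operation $\gamma^n$ acts
on the eigenspace with $j=n$ by $(-1)^{n-1}(n-1)!$. See \cite[\S\S 1, 2]{Sou85}.\\
$\mathrm{(3)}$ Let $R$ be a local ring with infinite residue field and $n\geq 1$. The
cokernel of $H_n(GL_{n-1}(R))\to H_n(GL(R))$ is the Milnor $K$-group $K_n^M(R)$. The
resulting composition $K_n^M(R)\to K_n(R)\to H_n(GL(R))\to K_n^M(R)$ is multiplication
by $\pm(n-1)!$. See \cite[Theorems~3.25 and 4.1]{NS90}.
\end{rev}

\sn
Let $W$ be an abelian group with an action of $\Psi$. We write $W^{(j)}$ for the
generalized eigenspace of $\Psi$ in $W_{\bbQ}$ with eigenvalue $2^j$. We say that $W$
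has {\bf weights at most $m$} if $W_{\bbQ}=\bigoplus_{j=0}^mW^{(j)}$. This property
passes to $\Psi$-stable subgroups, quotients and extensions, and $W\mapsto W^{(j)}$ is
exact on such groups.

\begin{lem}\label{lem:wt}
$\mathrm{(1)}$ The group $K_n^i(A)$ has weights at most $n+i$, and $\Psi$ acts on
$K_n^i(A)^{(n+i)}$ as the scalar $2^{n+i}$. For $i\geq 1$, the map
$$\partial:\bigoplus_{y\in X^{i-1}}K_{n+1}(y)^{(n+i)}\to K_n^i(A)^{(n+i)}$$
is surjective.\\
$\mathrm{(2)}$ If $R$ is a local ring with infinite residue field and $n\geq 1$, then
$K_n(R)^{(n)}$ is spanned by symbols.
\end{lem}

\begin{proof}[\bf Proof]
(1) We use induction on $i$, for all $A$ and $n$ at once. The case $i=0$ is
\ref{rev:Adams} (2). For $i\geq 1$, the inductive hypothesis applies to
$K_{n+1}(y)=K_{n+1}^{i-1}(\cO_y)$ and to $K_n^{i-1}(A)$. The former has weights at
most $n+i$, with scalar action in weight $n+i$. The latter has weights at most
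$n+i-1$. So the assertions follow from $(\ref{equ:niv})$.

(2) This is well known, and we recall the argument. Let $\alpha\in K_n(R)^{(n)}$. By
\ref{rev:Adams} (3), after subtracting a rational combination of symbols we may
assume that the Hurewicz image of $\alpha$ comes from $H_n(GL_{n-1}(R),\bbQ)$. The
self-map $\gamma^n$ of $BGL(R)^+$ is null-homotopic on $BGL_{n-1}(R)$, because the
$n$-th exterior power of the standard representation of $GL_{n-1}$ is zero. So
$\gamma^n\alpha$ has zero Hurewicz image. The rational Hurewicz map of the $H$-space
$BGL(R)^+$ is injective. Hence $\gamma^n\alpha=0$, and $\alpha=0$ by
\ref{rev:Adams} (2).
\end{proof}

\begin{df}[\bf Local and global symbols]\label{df:symb}
Let $m\geq 1$.\\
$\mathrm{(1)}$ Let $y\in X^i$, let $\fa$ be a system of parameters of $\cO_y$, and let
$b_1,\ldots,b_m\in\cO_y^{\times}$. We call
$$\ang{\fa;b_1,\ldots,b_m}_y=[\cO_y/\fa]\cdot\{b_1,\ldots,b_m\}\in K_m(y)$$
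a {\bf local symbol}. By the projection formula it is the transfer of a symbol in
$K_m(\cO_y/\fa)$. So it depends only on the ideal $\fa$ and on the $b_j$ modulo
$\fa$.\\
$\mathrm{(2)}$ Let $\fa$ be a regular sequence of length $i$ in $A$, and let
$b_1,\ldots,b_m\in A$ be non-zero divisors on $A/\fa$, possibly units. The
{\bf global symbol} $\ang{\fa;b_1,\ldots,b_m}$ is the sum of the local symbols
$\ang{\fa;b_1,\ldots,b_m}_y$ over the generic points $y$ of $V(\fa)$. By
$(\ref{equ:bd})$ we have
\begin{equation}\label{equ:bd2}
\partial\ang{\fa;b}=\pm[A/(\fa,b)]\in K_0^{i+1}(A).
\end{equation}
\end{df}

\sn
From now on fix $1\leq p\leq\dim A$. For $0\leq i\leq p-1$, put
$C^i=\bigoplus_{x\in X^i}K_{p-i}(x)$, and let $S^i\subset C^i$ be the subgroup
generated by the local symbols. Put $C^{-1}=0$.

\begin{lem}\label{lem:glob}
The group $S^i$ is generated by global symbols.
\end{lem}

\begin{proof}[\bf Proof]
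Let $\ang{\fa;b_1,\ldots,b_m}_y$ be a local symbol and $\pp$ the prime ideal of $y$.
After clearing denominators, we may assume that the terms $a_1,\ldots,a_i$ of $\fa$
lie in $\pp$. Choose $N\geq 1$ with $\pp^N\cO_y\subset\pp\fa\cO_y$. The associated
primes of a regular sequence of length less than $i$ have height less than $i$, so
they do not contain $\pp^N$. By prime avoidance, we can change the $a_j$ one after
another by elements of $\pp^N$ so that $\fa$ becomes a regular sequence in $A$. By
Nakayama's lemma this does not change $\fa\cO_y$.

The total ring of fractions of $A/\fa$ is the product of the rings $\cO_{y'}/\fa$ over
the generic points $y'$ of $V(\fa)$. Its unit with component $b_j$ at $y$ and
component $1$ elsewhere is a quotient of two non-zero divisors of $A/\fa$. Expanding
multilinearly, we write the local symbol as a signed sum of global symbols.
\end{proof}

\begin{lem}[\bf Moving lemma]\label{lem:move}
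Let $1\leq i\leq p-1$ and $x\in X^i$, and regard $K_{p-i}(x)$ as a summand of $C^i$.
Then $d_x(S^{i-1})\subset S^i+dC^{i-1}$.
\end{lem}

\begin{proof}[\bf Proof]
By \ref{lem:glob} it is enough to consider a global symbol
$\eta=\ang{\fa;b_1,\ldots,b_m}$, where $\fa$ has length $i-1$ and $m=p-i+1\geq 2$.
Let $\pp$ be the prime ideal of $x$. We may assume $\fa\subset\pp$, since otherwise
$d_x\eta=0$.

\begin{claim}
For each $j$ there is an integer $N\geq 1$ such that $d_x\eta$ does not change when
$b_j$ is replaced by any $b'_j\in b_j+\pp^N$ which is a non-zero divisor on $A/\fa$.
\end{claim}

\begin{proof}[\bf Proof of claim]
Put $\zeta=d_x\ang{\fa;b_1,\ldots,\widehat{b_j},\ldots,b_m}\in K_{m-2}(x)$. For
$l\geq 1$, let $\cE_l$ be the category of objects of $\cM_{\cO_x}^i(i)$ annihilated by
$\mm_x^l$. It is closed under extensions among $\cO_x/\mm_x^l$-modules, so it is an
exact category. The directed union of the $\cE_l$ is $\cM_{\cO_x}^i(i)$. Hence $\zeta$
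comes from $K_{m-2}(\cE_l)$ for some $l$. The action of free $\cO_x$-modules on
$\cE_l$ by tensor product factors through free $\cO_x/\mm_x^l$-modules. Therefore
$\zeta\cdot\{c\}=0$ for all $c\in 1+\mm_x^l$.

The ideal $(\fa,b_j)\cO_x$ contains $\mm_x^e$ for some $e$. Put $N=e+l$. Then
$b'_j\equiv b_jc$ modulo $\fa\cO_x$ for some $c\in 1+\mm_x^l$. By \ref{df:symb} (1)
and the linearity of $d_x$, replacing $b_j$ by $b'_j$ changes $d_x\eta$ by
$\pm\zeta\cdot\{c\}=0$.
\end{proof}

\sn
We apply the claim for $j=2,\ldots,m$ in turn, each time to the symbol obtained so
far. At step $j$, consider the minimal primes of $\fa$, together with the primes of
height $i$ other than $\pp$ which contain $(\fa,b_k)$ for some $k<j$. They are
finitely many, and none of them contains $\pp^N$. By prime avoidance we can choose
$b'_j$ outside all of them.

In the end we obtain a global symbol $\eta'=\ang{\fa;b'_1,\ldots,b'_m}$ with
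$d_x\eta'=d_x\eta$. At each point $x'\neq x$ of $X^i\cap V(\fa)$, at most one of the
$b'_j$ is a non-unit. By linearity and $(\ref{equ:bd2})$, the element $d_{x'}\eta'$ is
zero if all of them are units. If $b'_j$ is the non-unit, it is the local symbol
$\pm\ang{\fa,b'_j;b'_1,\ldots,\widehat{b'_j},\ldots,b'_m}_{x'}$. Outside $V(\fa)$ the
components of $d\eta'$ vanish. Hence
$$d_x\eta=d\eta'-\sum_{x'\neq x}d_{x'}\eta'\in dC^{i-1}+S^i.$$
\end{proof}

\sn
Recall from \ref{lem:union} (2) that $G_p$ is generated by the classes $[A/\ff]$ of
regular sequences of length $p$.

\begin{thm}\label{thm:ci}
Let $A$ be a Cohen-Macaulay local ring and $1\leq p\leq\dim A$. Then $G_p\otimes\bbQ$
is the kernel of $\Psi-2^p$ on $K_0(\cM_A^p(p))_{\bbQ}$.
\end{thm}

\begin{proof}[\bf Proof]
Let $\ff$ be a regular sequence of length $p$. By \ref{rev:K} (2), the boundary maps
for $f_1,\ldots,f_p$, applied in this order, send the symbol
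$\{f_1,\ldots,f_p\}\in K_p(A[1/f_1\cdots f_p])$ to $\pm[A/\ff]$. So
$\Psi[A/\ff]=2^p[A/\ff]$ by \ref{rev:Adams} (1) and (2).

For the converse, we prove by induction on $i$ that
\begin{equation}\label{equ:top}
(C^i)^{(p)}\subset(S^i+dC^{i-1})_{\bbQ}\qquad(0\leq i\leq p-1).
\end{equation}
Since $A$ is local of positive dimension, the residue fields at the generic points of
$X$ are infinite. So the case $i=0$ is \ref{lem:wt} (2). Let $i\geq 1$, $x\in X^i$ and
$\xi\in K_{p-i}(x)^{(p)}$. By \ref{lem:wt} (1) for the ring $\cO_x$, we have
$\xi=d_x\eta$ for some $\eta\in(C^{i-1})^{(p)}$. By the inductive hypothesis and the
equality $d_xd=0$, we may replace $\eta$ by an element of $S^{i-1}_{\bbQ}$. Then
$\xi\in(S^i+dC^{i-1})_{\bbQ}$ by \ref{lem:move}. This proves $(\ref{equ:top})$.

Now let $\alpha\in K_0^p(A)_{\bbQ}$ satisfy $\Psi\alpha=2^p\alpha$. By \ref{lem:wt} (1),
$\alpha$ is the boundary of an element of $(C^{p-1})^{(p)}$. By $(\ref{equ:top})$ and
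the equality $\partial d=0$, it is the boundary of an element of $S^{p-1}_{\bbQ}$. By
\ref{lem:glob} and $(\ref{equ:bd2})$, it lies in $G_p\otimes\bbQ$.
\end{proof}

\end{document}
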